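\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\tX}{{\widetilde{\mathcal X}}}
\newcommand{\tW}{{\widetilde W}}
\newcommand{\txi}{{\widetilde \xi}}
\newcommand{\hS}{{\widehat S}}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\fW}{{\mathfrak W}}
\newcommand{\fX}{{\mathfrak X}}

\newcommand{\bD}{{\mathbf D}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bH}{{\mathbf H}}

\newcommand{\Af}{{{\mathbb A}_{\mathrm f}}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Qp}{\QQ_p}
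\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qbar}{{\overline{\QQ}}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}
\newcommand{\hgt}{\mathrm{ht}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Optimal bounds in the local Andr\'{e}-Oort theorem]{Optimal bounds in the local Andr\'{e}-Oort theorem for the universal abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
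Let $\cX$ be the universal principally polarized abelian variety of dimension $g$ with level structure, let $D = \dim \cX$, and let $v$ be a place of $\Qbar$ above a prime $p$. Call a torsion point of a CM fibre \emph{$v$-special} if the endomorphism algebra of the fibre does not grow on reduction at $v$. Every special point with ordinary reduction is of this kind. We show that if $Y \subseteq \cX_\CC$ is cut out by equations of degree $\delta$, then the Zariski closure of its $v$-special points is a union of special subvarieties, of which those of dimension $k$ have total degree at most $\deg(\cX)(p^\kappa \delta)^{D-k}$. The number $\kappa$ depends only on $\cX$, and the exponent $D$ in the resulting count is optimal. This strengthens Scanlon's local Andr\'{e}-Oort theorem. For $g = 1$, for subvarieties lying over a special curve, and for subvarieties of CM fibres, we obtain the bound for all special points, with no condition at any prime.
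\end{abstract}
\maketitle

\section{Introduction}

According to the Andr\'{e}-Oort conjecture, the special points on a subvariety $Y$ of a mixed Shimura variety are accounted for by finitely many special subvarieties of $Y$. We are concerned with the universal abelian variety $\pi:\cX \to \cA$, whose special points are the torsion points of the CM fibres. Building on Moonen's theorem for the base~\cite{Moonen2}, Scanlon~\cite{Sc} proved a local form of the conjecture. If $R$ is a finite extension of the Witt vectors of $\overline{\FF}_p$, then an irreducible subvariety of $\cX$ in which the $R$-rational torsion points of canonical lifts are dense is special. The full conjecture for $\cX$ has since been proved by Tsimerman~\cite{Ts} and Gao~\cite{Gao1, Gao2}.

These theorems do not say how many special subvarieties are needed, or how large their degrees are. By automatic uniformity~\cite{ScAU}, both quantities are bounded in terms of the degree of $Y$ alone, but the bound is ineffective (see the discussion in~\cite{Fowler}). Effective results are available for curves in a product of modular curves~\cite{Kuhne, BMZ}, in terms of the height and the field of definition; for fibre powers of the Legendre family~\cite{BJST}; and for the degrees of non-facteur special subvarieties~\cite{DJK}. In the local setting, Proposition 4.7 of~\cite{Sc} gives an explicit bound in terms of $\deg Y$. It is conditional on a conjecture about difference equations, and its exponent grows exponentially with the dimension.

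For the Manin-Mumford problem the right answer is known. A subvariety of a $D$-dimensional group, cut out in degree $\delta$, has $O(\delta^D)$ maximal torsion cosets. This is due to Mart\'{\i}nez~\cite{Mar} for tori and to Galateau and Mart\'{\i}nez~\cite{GM} for a fixed abelian variety. Dill~\cite{Dill} made the latter result uniform in an isogeny class.

We prove the local Andr\'{e}-Oort theorem for $\cX$ with a bound of the same optimal shape (Theorem~\ref{main}). The bound is unconditional, does not involve the coefficients of $Y$, and is polynomial in $p$. It applies to a larger set of points than the one in~\cite{Sc}: we allow quasi-canonical lifts and many non-ordinary fibres, and we put no bound on ramification. In the directions along the fibres we need no hypothesis at $p$ at all (Theorem~\ref{nolocal}). For example, a non-special irreducible curve of degree $d$ on the universal elliptic curve has $O(d^2)$ special points, and the constant of Galateau and Mart\'{\i}nez may be taken to be the same for all CM fibres of $\cX$. For general subvarieties with $g \geq 2$ we have not been able to remove the hypothesis at $p$. That problem is stated as Conjecture~\ref{global}.

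As in~\cite{Moonen2, Sc, EdYa}, the starting point is that Galois automorphisms move special points by Hecke correspondences. From Beukers and Smyth~\cite{BS} we take the idea of using inertia alongside Frobenius. From Amoroso and Viada~\cite{AV}, and from~\cite{Mar, GM}, we take the comparison of Hilbert functions and the induction which keeps the exponent optimal. The main difficulty is that, without a bound on ramification, the relevant Hecke correspondences have unbounded degree. On a group one would translate by a torsion point, but on $\cX$ the corresponding operation changes degrees. Instead we study the stabilizer of a subvariety at infinite $p$-level, and show that boundedly many of its cosets suffice, however small the stabilizer may be. The proof does not use any previously known case of the Andr\'{e}-Oort conjecture.

\section{Preliminaries}

Fix $g \geq 1$ and $n \geq 3$. Let $\cA$ be the moduli space over $\QQ$ of principally polarized abelian varieties of dimension $g$ with a level $n$ structure which is symplectic up to a scalar. Let $\pi:\cX \to \cA$ be the universal family, and put $D := \dim \cX = g(g+3)/2$. Fix a locally closed embedding $\cX \subseteq \PP^N$ over $\QQ$.

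A \emph{subvariety} of $\cX$ is a Zariski closed subset of $\cX_\CC$. Its degree is the sum of the degrees of the closures of its components. It is \emph{cut out in degree $\delta$} if it is the intersection of $\cX$ with hypersurfaces of degree at most $\delta$, where $\delta$ is a positive integer. A subvariety of degree $d$ is cut out in degree $d$.

Throughout, $p$ is an arbitrary prime and $v$ is the place of $\Qbar \subseteq \CC$ given by an embedding $\Qbar \hookrightarrow \Qbar_p$. Unless we say otherwise, $c$ and $C$ denote positive numbers which depend only on the embedded variety $\cX$ and may change from line to line. Since $p \geq 2$, constant factors may be absorbed into $p^c$.

\begin{definition}
\label{specialpoint}
A point $\xi \in \cX(\CC)$ is \emph{special} if it is a torsion point of its fibre $A = \cX_{\pi(\xi)}$ and $A$ has complex multiplication. In that case $A$ is defined over $\Qbar$ and has good reduction $A_v$ over $\overline{\FF}_p$. We say that $\xi$ is \emph{$v$-special} if moreover $\End(A) \otimes \QQ = \End(A_v) \otimes \QQ$.
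\end{definition}

\begin{remark}
A special point is $v$-special whenever $A_v$ is ordinary (Lemma~\ref{torus}). So the $R$-special points of~\cite{Sc}, for all $R$ at once, are $v$-special.
\end{remark}

\begin{definition}
An irreducible subvariety $W \subseteq \cX$ is a \emph{torsion coset} if the geometric generic fibre of $W \to \pi W$ is a finite union of translates of abelian subvarieties by torsion points. It is \emph{special} if it is a torsion coset and $\pi W$ is a special subvariety of $\cA$.
\end{definition}

This agrees with the usual notion for mixed Shimura varieties (see Section~3 of~\cite{Gao3}). Every special subvariety contains a special point.

\begin{lemma}
\label{dense}
If a special subvariety $W$ contains a special point $\xi$, then the special points whose fibres are isogenous to that of $\xi$ are Zariski dense in $W$. In particular, if $\xi$ is $v$-special, then the $v$-special points are dense in $W$.
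\end{lemma}

\begin{proof}
By real approximation, the orbit of $\pi(\xi)$ under the rational points of the group defining $\pi W$ is dense in $\pi W$. Over a dense open subset of $\pi W$, the torsion points are dense in the fibres of $W$.
\end{proof}

We use the description of $\cX$ as a mixed Shimura variety, for which see Chapters 10 and 11 of~\cite{Pink}. Let $V$ be the standard symplectic space of dimension $2g$ over $\QQ$, and put $P := V \rtimes \GSp(V) \subseteq \GL_{2g+1}$. Let $\fH$ be the union of the two Siegel half spaces. Its points are Hodge structures $V_\CC = V^{-1,0} \oplus V^{0,-1}$. Regard $\fX := V(\RR) \times \fH$ as the holomorphic vector bundle on $\fH$ with fibres $V_\CC/V^{0,-1}$. Then
$$\cX(\CC) = P(\QQ) \backslash \bigl(\fX \times P(\Af)\bigr) / K(n),$$
where $K(n)$ is the semidirect product of $V(\widehat{\ZZ})$ and the principal congruence subgroup of level $n$. For $a \in P(\Af)$, the map $u_a: \fX \to \cX(\CC)$ given by $x \mapsto [x,a]$ is a local isomorphism. On each fibre it is a covering homomorphism followed by a torsion translation.

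Every special point may be written as $\xi = [x,a]$ with $x = (0,y)$, where the Mumford-Tate group $T \subseteq \GSp(V)$ of $y$ is a torus. A Hodge filtration near that of $y$ is the graph of a symmetric map $w:V^{0,-1} \to V^{-1,0}$, and the fibre of $\fX$ over it may be identified with $V^{-1,0}$. This gives holomorphic coordinates $(z,w)$ centred at $x$, with $z \in V^{-1,0}$. In these coordinates $T(\RR)$ acts linearly, so that $T(\CC)$ acts on germs at $x$. A scalar $t$ acts by $(z,w) \mapsto (tz,w)$.

Let $\mu$ be the cocharacter of $T$ with weight $1$ on $V^{-1,0}$ and weight $0$ on $V^{0,-1}$. It has at most $2^g$ Galois conjugates. Let $E$ be the compositum of all extensions of $\Qp$ of degree at most $2^g$. The degree $f := [E:\Qp]$ is bounded in terms of $g$ alone, because these extensions are tame when $p > 2^g$. The cocharacter $\mu$ is defined over $E$, and
$$\nu := \sum_{\iota \in \Gal(E/\Qp)} \iota(\mu)$$
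is a cocharacter of $T$ over $\Qp$ whose weights on $V$ lie in $[0,f]$. We write $T_v$ for the smallest $\QQ$-subtorus of $T$ through which $\nu$ factors. The following facts are standard.

\begin{lemma}
\label{torus}
The torus $T_v$ contains the scalars, and is equal to the group of scalars only if $A_v$ is supersingular. If $A_v$ is ordinary, then $\xi$ is $v$-special. If $\xi$ is $v$-special, then $T_v$ fixes no nonzero tangent vector to $\fH$ at $y$.
\end{lemma}

\begin{proof}
The torus $T$ splits over a CM field, so $\nu + \bar{\nu} = f(\mu + \bar{\mu})$, and $\mu + \bar{\mu}$ is the cocharacter of scalars.

A suitable $q$-power Frobenius of $A_v$ lifts to some $\phi \in T(\QQ)$. By the Shimura-Taniyama formula, $v(\chi(\phi))/v(q) = \langle \chi, \nu \rangle / f$ for every character $\chi$ of $T$. Thus the slopes of $A_v$ are the weights of $\nu/f$, which gives the assertion on supersingularity. If $\chi$ is trivial on $T_v$, then $\chi(\phi)$ has absolute value one at every place, and so is a root of unity. The converse follows by applying the formula to the conjugates of $\chi$. Hence some power of $\phi$ generates a Zariski dense subgroup of $T_v$. By Tate's theorem~\cite{Tate}, the algebra $\End(A_v) \otimes \QQ$ has the same dimension as $\End_{T_v}(V)$. So $\xi$ is $v$-special exactly when $\End_{T_v}(V) = \End_T(V)$.

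If $A_v$ is ordinary, then $\nu = f\mu$ and $T_v = T$. If $\xi$ is $v$-special, then a $T_v$-equivariant map $V^{0,-1} \to V^{-1,0}$ commutes with $\mu$, and therefore vanishes.
\end{proof}

Write $K(n) = K K^p$ with $K \subseteq P(\Qp)$ and $K^p$ the part away from $p$. Letting the level at $p$ shrink, we obtain a pro-\'{e}tale Galois cover $\tX \to \cX$ over $\QQ$ with group $K$, whose complex points form $P(\QQ) \backslash (\fX \times P(\Af)) / K^p$. The group $P(\Qp)$ acts on $\tX$ on the right, by automorphisms defined over $\QQ$. Suppose that the similitude factor of $h \in P(\Qp)$ has valuation $e$. Then the images in $\cX$ of a point and of its translate by $h$ lie on fibres related by a quasi-isogeny which multiplies the polarization by $p^{\pm e}$, and the two images correspond up to torsion.

Put $L := \Qbar \cap E^{\mathrm{ab}}$. By the reciprocity law of complex multiplication, all points of $\tX$ above special points are $L$-rational. Moreover, let $\tau_t$ be the automorphism of $L$ attached to $t \in \Qp^\times \subseteq E^\times$ by the suitably normalized Artin map of $E$. Then $\tau_t [x,a] = [x, \nu(t) a]$ in $\tX$. We let
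$$\Gamma := P(\Qp) \times \Qp^\times \subseteq \GL_{2g+2}(\Qp)$$
act on $L$-points and closed subschemes of $\tX_L$ by $X \cdot (h,t) := \tau_t^{-1}(X) h$. The reciprocity law then says that $\txi = [x,a]$ is fixed by the cocharacter
\begin{equation}
\label{recip}
r_{\txi}(t) := \bigl(a_p^{-1} \nu(t) a_p,\ t\bigr), \qquad t \in \Qp^\times .
\end{equation}

We can now state the main theorem.

\begin{theorem}
\label{main}
There is a number $\kappa$, depending only on the embedded variety $\cX$, with the following property. Let $v$ be a place above a prime $p$, let $Y \subseteq \cX_\CC$ be cut out in degree $\delta$, and put $\theta := p^\kappa \delta$. Let $\cB$ be the set of irreducible components of the Zariski closure of the set of $v$-special points on $Y$. Then every member of $\cB$ is special, and for every irreducible subvariety $Z \subseteq \cX$ we have
\begin{equation}
\label{bound}
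\sum_{B \in \cB,\ B \subseteq Z} \deg(B)\, \theta^{\dim B} \ \leq\ \deg(Z)\, \theta^{\dim Z}.
\end{equation}
In particular, the members of $\cB$ of dimension $k$ have total degree at most $\deg(\cX)\,\theta^{D-k}$.
\end{theorem}

By Lemma~\ref{dense}, the members of $\cB$ are exactly the maximal special subvarieties of $Y$ which contain a $v$-special point. If $Y$ is irreducible of degree $d$, then taking $Z = Y$ shows that there are at most $p^{\kappa \dim Y} d^{\dim Y + 1}$ of them. The same proof gives a statement in which no place appears.

\begin{theorem}
\label{nolocal}
Let $Y \subseteq \cX_\CC$ be cut out in degree $\delta$. Let $\cB$ be the set of those special subvarieties of $Y$ which are maximal among the torsion cosets contained in $Y$. Then \eqref{bound} holds for every irreducible $Z$, with $\theta = 2^\kappa \delta$.
\end{theorem}

\begin{corollary}
\label{cases}
\begin{enumerate}
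\item Suppose that $Y$ is cut out in degree $\delta$ and that $\pi Y$ lies in a finite union of special subvarieties of dimension at most one, as is automatic for $g = 1$. Then \eqref{bound} holds with $\theta = 2^\kappa \delta$ for the set of all maximal special subvarieties of $Y$.
\item The intersection of a CM fibre of $\cX$ with hypersurfaces of degree at most $\delta$ has at most $C \delta^g$ maximal torsion cosets, with $C$ independent of the fibre.
\item An irreducible curve of degree $d$ in $\cX$ which is not a torsion coset contains at most $2^\kappa d^2$ special points.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), a torsion coset in $Y$ containing a special point lies over a special point or a special curve, and so is special. The fibres of $\cX$ have bounded degree, so (2) follows from (1) with $Z$ the fibre. For (3), take both $Y$ and $Z$ in Theorem~\ref{nolocal} to be the curve.
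\end{proof}

\section{Proof of main theorem}

We divide the special points on an irreducible variety $W$ into two classes. A single point of the first class determines the shape of $W$. The points of the second class will be shown to lie on a hypersurface of small degree.

\begin{definition}
Let $W \subseteq \cX$ be an irreducible subvariety defined over $\Qbar$, and let $\xi = [x,a]$ be a special point of $W$, written as above. We say that $W$ is \emph{$v$-stable at $\xi$} if $W$ is smooth at $\xi$ and the germ $\fW$ of $u_a^{-1}(W)$ at $x$ is invariant under $T_v(\CC)$.
\end{definition}

\begin{lemma}
\label{stable}
If $W$ is $v$-stable at $\xi$, then $W$ is a torsion coset. It is special in each of the following cases:
\begin{enumerate}
\item $\xi$ is $v$-special;
\item the fibre of $\xi$ is not supersingular at $v$, and $\pi W$ lies in no special subvariety of $\cA$ of positive codimension.
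\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{torus}, the smooth germ $\fW$ is invariant under $(z,w) \mapsto (tz,w)$, and so is its tangent space. We may therefore split the coordinates linearly as $z = (z',z'')$ and $w = (w',w'')$ in such a way that $\fW$ is a graph over the coordinates $(z',w')$. Invariance forces $z''$ to be linear in $z'$, and $w''$ to be independent of $z'$. Thus $\fW$ is the germ of a vector subbundle of $\fX$ over a germ of a submanifold $\fB \subseteq \fH$.

The image of a small representative of $\fW$ is open in $W(\CC)$. Hence $\dim \fB = \dim \pi W$, and this image meets a fibre $W_b$ with $b \in \pi W$ generic over $\Qbar$. Some component of $W_b$ is then, near a torsion point, a translate of a local analytic subgroup. Being algebraic, that component is a torsion translate of an abelian subvariety. The other components are its conjugates over $\Qbar(b)$. So $W$ is a torsion coset.

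Let $\widehat{B}$ be the irreducible analytic component of the preimage of $\pi W$ in $\fH$ which contains $\fB$. It is invariant under $T_v(\RR)^+$, since $\fB$ is. Let $\Delta$ be the monodromy group of the smooth locus of $\pi W$, which preserves $\widehat{B}$. Let $M$ be the identity component of its Zariski closure. By the monodromy theorem of Deligne and Andr\'{e} (see \cite{Andre} and 3.6--3.7 of~\cite{Moonen1}), the group $M$ is normal in the derived group of the generic Mumford-Tate group of $\pi W$, and $\widehat{B}$ lies in the totally geodesic Hermitian subdomain $X_1 := M(\RR)^+ y$. The Zariski closure of $\widehat{B}$ in the compact dual of $\fH$ is invariant under $M(\CC)$, so it is the compact dual of $X_1$. It follows that $T_v(\RR)^+$ preserves $X_1$.

The stabilizer of $\widehat{B}$ in $\mathrm{Aut}(X_1)$ is a closed subgroup. Its Lie algebra is normalized by a Zariski dense subgroup of $M$, and hence is an ideal. So there is a decomposition $X_1 = X' \times X''$ for which the identity component of this stabilizer is $\mathrm{Aut}(X')^0$. In particular, $T_v(\RR)^+$ acts trivially on $X''$.

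In case (1), Lemma~\ref{torus} shows that $X''$ is a point. In case (2), the variety $\pi W$ is not the special point $\pi(\xi)$, so $M$ is nontrivial and $M = \mathrm{Sp}(V)$. Then $X_1$ is irreducible and $T_v(\RR)^+$ acts on it nontrivially, so again $X''$ is a point. In both cases $\widehat{B} = X_1$. A totally geodesic subvariety containing a special point is special (Theorem 4.3 of~\cite{Moonen1}), so $\pi W$ is special.
\end{proof}

We next recognize stable points in the tower $\tX$. Suppose that the irreducible variety $W$ is defined over $L$ and has a smooth special point. The group $K$ permutes transitively the irreducible components of the preimage of $W$ in $\tX_{\Qbar}$. Each of them maps onto $W$, and a point above a smooth point of $W$ lies on exactly one of them. Fix one component $\tW$. It is the only component through some $L$-rational point, so it is defined over $L$. Put
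$$\hS := \{ h \in \Gamma ~|~ \tW h = \tW \} \qquad \text{and} \qquad S := \hS \cap P(\Qp).$$
At each finite Galois level the image of $\tW$ is defined over a number field, and so has an open stabilizer in $K \times \Zp^\times$. Thus $\hS \cap (K \times \Zp^\times)$ is closed, and $\hS$ is a closed subgroup of $\Gamma$.

\begin{lemma}
\label{tower}
The image of $\Lie S$ in $\Lie \GSp(V)$ is semisimple. If $\txi \in \tW$ lies above a smooth special point $\xi$ of $W$ and $r = r_{\txi}$, then $r^{-1}(\hS)$ is open in $\Qp^\times$. If moreover $r(p) \in \hS$, then $W$ is $v$-stable at $\xi$.
\end{lemma}

\begin{proof}
The group $S \cap K$ is the closure of the image of the fundamental group of the smooth locus of $W(\CC)$. Its projection to $\GSp(V)$ is the closure of the monodromy group of a polarized abelian scheme. The Zariski closure of such a monodromy group has semisimple Lie algebra (Corollaire 4.2.9 of~\cite{Deligne}). The Lie algebra of the $p$-adic closure is an ideal in it, which proves the first assertion.

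For $t$ close to $1$, the automorphism $\tau_t$ fixes $W$ and the first coordinate of $r(t)$ lies in $K$. Then $\tW r(t)$ is a component of the preimage of $W$ through $\txi$, so it equals $\tW$.

Suppose now that $r(p) \in \hS$, and write $\txi = [x,a]$. The variety $W$ is defined over a number field, and class numbers of tori are finite. So there is $m \geq 1$ such that $\tau_{p^m}$ fixes $W$ and
$$\nu(p^m) = \gamma k \quad \text{with } \gamma \in T(\QQ) \text{ and } k \in T(\Af) \cap a K(n) a^{-1}.$$
The element $h := a_p^{-1} \nu(p^m) a_p$ carries $\tW$ to $\tau_{p^m} \tW$, which lies over $W$. For $x'$ in a small connected representative of $\fW$, the point $[x',a]$ lies on $\tW$, and
$$[x',a]\,h = [x', \gamma k a] = [\gamma^{-1} x', k a].$$
The image of this point in $\cX$ is $u_a(\gamma^{-1} x')$. Hence $\gamma$ preserves $\fW$.

The stabilizer of a germ under a linear action is Zariski closed. So $\fW$ is invariant under the Zariski closure $T'$ of $\gamma^\ZZ$, which is defined over $\QQ$. If a character $\chi$ of $T$ is trivial on $T'$, then $0 = v(\chi(\gamma)) = m\, v(p) \langle \chi, \nu \rangle$. Therefore $\nu$ factors through $T'$, and $T_v \subseteq T'$.
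\end{proof}

At a smooth special point where $W$ is not stable, the cocharacter $r$ leaves $\hS$. We shall look at it just as it does so.

\begin{definition}
Let $\bH \subseteq \GL_m$ be an algebraic group over $\Qp$, let $G$ be a subgroup of $\bH(\Qp)$, and let $b \geq 1$. Consider the cocharacters $r$ of $\bH$ over $\Qp$ whose weights on $\Qp^m$ lie in $[-b,b]$. The \emph{$b$-fringe} of $G$ in $\bH$ consists of the following elements:
\begin{itemize}
\item[(a)] $r(t)$, where $t \in 1 + p^2 \Zp$ and $r(t^p) \in G$;
\item[(b)] $r(p)$, where $r(1 + p^2 \Zp) \subseteq G$.
\end{itemize}
\end{definition}

The next two lemmas bound the fringe independently of $G$.

\begin{lemma}
\label{compact}
The $b$-fringe in $\GL_m$ of a compact subgroup $G \subseteq \GL_m(\Qp)$ meets at most $p^{c}$ cosets $Gh$, where $c$ depends only on $m$ and $b$.
\end{lemma}

\begin{proof}
We may assume that $G \subseteq \GL_m(\Zp)$. We use two facts.

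First, let $F$ be an endomorphism with integral eigenvalues of a space of dimension at most $e$, and suppose that $p^a F$ preserves a lattice $\Lambda$, with $a \geq 0$. Then $F^i \Lambda \subseteq p^{-ae} \Lambda$ for all $i \geq 0$, by the Cayley-Hamilton theorem. In particular, if $s$ preserves $\Lambda$ and has all its eigenvalues congruent to $1$ modulo $p^2$, then taking $F = p^{-2}(s-1)$ gives $(\log s) \Lambda \subseteq p^{-2e} \Lambda$.

Second, the Campbell-Hausdorff formula is valid on $p^2 \End(\Lambda)$ for any lattice $\Lambda$. The coefficients of its brackets of length $i$, multiplied by $p^{2(i-1)}$, lie in $p\Zp$ for $i \geq 2$ and tend to zero (Chapter 6 of~\cite{DDMS}).

Let $\fl_0$ be the $\Zp$-span of the matrices $\log s$, where $s \in G$ has all its eigenvalues congruent to $1$ modulo $p^2$. The first fact gives $\fl_0 \subseteq p^{-2m} \mathrm{M}_m(\Zp)$. Applied to $\Ad(s)$, which preserves $\fl_0$, it gives $[\fl_0,\fl_0] \subseteq p^{-2m^2} \fl_0$. So $\fl := p^{2m^2} \fl_0$ is a Lie subring of $\mathrm{M}_m(\Zp)$. By the second fact, $\exp(p^i \fl)$ is a group for $i \geq 2$, and $\exp$ identifies its quotient by $\exp(p^{i+1}\fl)$ with the additive group $p^i \fl/p^{i+1} \fl$. Each such quotient is generated by elements of $G$. Since $G$ is closed,
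$$\exp(p^2 \fl) \subseteq G.$$

To an element $h$ of type (a) attach $X := \log h$. To an element $h = r(p)$ of type (b) attach the derivative $X := dr(1)$. In both cases $p^2 X \in \fl_0$, so $X \in p^{-a} \fl$ with $a := 2m^2 + 2$. We claim that there is an integer $A$, depending only on $m$ and $b$, such that two elements $h, h'$ of the same type satisfy $h' h^{-1} \in G$ whenever $X' - X \in p^A \fl$. This gives at most $2 p^{(a+A)m^2}$ cosets.

For type (a), the matrix $F := p^{-2} X$ has integral eigenvalues. Put $a' := (a+2)m^2$. By the first fact,
$$\Lambda := \sum_{i \geq 0} F^i \Zp^m \subseteq p^{-a'} \Zp^m \qquad \text{and} \qquad \fj := \sum_{i \geq 0} (\ad F)^i (p^A \fl) \subseteq p^{A-a'} \fl .$$
Take $A \geq 2a' + 2$. Then $X$ and $\fj$ lie in $p^2 \End(\Lambda)$, and both $[X,\fj]$ and $[\fj,\fj]$ lie in $p^2 \fj$. Since $X' - X \in \fj$, every iterated bracket of length $i \geq 2$ in $X$ and $X'$ lies in $p^{2(i-1)} \fj$. The second fact now gives $\exp(X') \exp(-X) \in \exp(\fj) \subseteq G$.

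For type (b), the operator $\ad X$ on $\Qp \fl$ is diagonalizable with integer eigenvalues in $[-2b,2b]$. Let $J$ be the operator which vanishes on its kernel and inverts it on the other eigenspaces. The projectors onto the eigenspaces are polynomials in $\ad X$ which depend only on $b$. So there is $a' = a'(m,b)$ such that $J$ and $\Ad r(p)$ map $\fl$ into $p^{-a'} \fl$. Put $X_0 := X' - X$. For $A$ large in terms of $a$ and $a'$, the map
$$U \longmapsto J\bigl(e^{\ad U} X' - [U,X]\bigr) = J\Bigl(X_0 + [U,X_0] + \sum_{i \geq 2} \frac{(\ad U)^i X'}{i!}\Bigr)$$
is a contraction of $p^{A-a'} \fl$ into itself. Its fixed point $U$ lies in the image of $J$, so $J[U,X] = -U$, and therefore $J(e^{\ad U} X') = 0$. In other words, with $s := \exp U \in G$, the matrix $sX's^{-1}$ commutes with $X$. The difference $sX's^{-1} - X$ is thus diagonalizable with integer eigenvalues in $[-2b,2b]$. It lies in $p^{A-a'-a} \mathrm{M}_m(\Zp)$, so it vanishes when $A$ is large. Hence $r' = s^{-1} r s$, and
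$$r'(p)\, r(p)^{-1} = s^{-1} \exp\bigl(\Ad(r(p))\, U\bigr).$$
This lies in $G$ as soon as $A \geq 2a' + 2$.
\end{proof}

\begin{lemma}
\label{fringe}
Let $\bH \subseteq \GL_m$ be a connected algebraic group over $\Qp$ with commutative unipotent radical, and let $G$ be an open subgroup of $\bH(\Qp)$. Then the $b$-fringe of $G$ in $\bH$ meets at most $p^{c}$ cosets $Gh$, where $c$ depends only on $m$ and $b$.
\end{lemma}

\begin{proof}
For a semisimple group $\bF$ whose simple factors are isotropic, let $\bF^+$ be the subgroup of $\bF(\Qp)$ generated by the unipotent elements. It is the image of the $\Qp$-points of the simply connected cover. It is open and perfect, and its index is at most $\# H^1(\Qp, \pi_1 \bF)$, which is bounded in terms of $\dim \bF$. If $\bF$ is almost simple, then the proper normal subgroups of $\bF^+$ are central and its proper open subgroups are compact. For these facts see Section 7.2 of~\cite{PR} and~\cite{Prasad}.

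Write $\bH = V_1 \rtimes \bG_1$, with $V_1$ a vector group and $\bG_1$ reductive. Let $\overline{G}$ be the image of $G$ in $\bG_1(\Qp)$, which is open. Let $\bG_2$ be the product of those almost simple factors $\bF$ of the derived group of $\bG_1$ for which the image of $G$ in $\bF^{\mathrm{ad}}(\Qp)$ is unbounded. For such a factor the image contains $(\bF^{\mathrm{ad}})^+$. So $\overline{G} \cap \bF^+$ is open and normal in $\bF^+$, and hence equal to it. Thus $\bG_2^+ \subseteq \overline{G}$.

Let $V_2$ be the largest $\Qp$-subspace of $V_1$ contained in $G$. It is invariant under $\overline{G}$, hence under $\bG_1$. The quotient $(G \cap V_1)/V_2$ is a lattice in $V_1/V_2$ preserved by $\bG_2^+$. A one-parameter unipotent group which preserves a lattice acts trivially, so $\bG_2$ acts trivially on $V_1/V_2$. Therefore $\bD := V_2 \rtimes \bG_2$ is normal in $\bH$. The group $G/V_2$ meets the direct product $(V_1/V_2) \times \bG_2^+$ in a subgroup which maps onto the perfect group $\bG_2^+$. Taking commutators shows that $G$ contains $V_2 \rtimes \bG_2^+$. So $G \cap \bD(\Qp)$ has bounded index in $\bD(\Qp)$.

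The group $\bD$ is a product of at most $2m^2$ one-parameter unipotent subgroups. It is therefore cut out in the space of matrices by polynomials of degree at most some $d = d(m)$. Let $I$ be the space of polynomials of degree at most $d$ which vanish on $\bD$. Then $\bD$ is the stabilizer of the line $\bigwedge^{\dim I} I$, and it acts trivially on that line. Let $\rho$ be the representation of $\bH$ on the $\bD$-invariants in the corresponding exterior power of the space of all polynomials of degree at most $d$. Its kernel is $\bD$. Its dimension, and the weights of $\rho \circ r$ for the cocharacters $r$ in question, are bounded in terms of $m$ and $b$.

Let $G_0 \subseteq G$ be the preimage of the maximal compact subgroup of the $\Qp$-points of the torus $\bG_1/\bG_1^{\mathrm{der}}$. It contains every $r(t) \in G$ with $t \in \Zp^\times$. The group $\rho(G_0)$ is open in $(\bH/\bD)(\Qp)$. Its image in $\bG_1/\bG_2$ is bounded by the choice of $\bG_2$, and its intersection with $V_1/V_2$ contains the lattice $(G \cap V_1)/V_2$ with finite index. So $\rho(G_0)$ is compact. By Lemma~\ref{compact}, the fringe of $G$ is covered by $p^c$ sets of the form $G\, \bD(\Qp)\, h$. Each of these is a union of boundedly many cosets of $G$.
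\end{proof}

An element of the fringe may define a Hecke correspondence of very large degree on $\cX$. We therefore need to compare the degrees of Hecke translates in a way which involves only the similitude factor.

\begin{lemma}
\label{degrees}
Let $h \in P(\Qp)$ have similitude factor of valuation $e$, and put $\cX' := \tX/(K \cap hKh^{-1})$. Let $q_1, q_2: \cX' \to \cX$ be induced by the identity and by $h$. Let $Z \subseteq \cX'_\CC$ be an irreducible subvariety of dimension $k$, and let $d_i$ be the degree of $Z \to q_i Z$. Then
$$d_2 \deg(q_2 Z) \leq (C p^{|e|})^{k}\, d_1 \deg(q_1 Z).$$
\end{lemma}

\begin{proof}
Let $\eta$ be a point of $\cX$ with values in the function field of a smooth projective complex curve. Write $\hgt(\eta)$ for the degree of the resulting map from the curve to $\PP^N$, write $\hgt_0(\eta)$ for the degree of the Hodge bundle, and write $\widehat{\hgt}(\eta)$ for the N\'{e}ron-Tate height attached to the principal polarization. Then
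\begin{equation}
\label{heights}
C^{-1} \hgt \leq \hgt_0 + \widehat{\hgt} \leq C\, \hgt,
\end{equation}
with $C$ independent of the curve. This is the geometric form of the Silverman-Tate estimate~\cite{Silverman}, and we recall why no additive constant appears. A morphism of complex quasi-projective varieties is locally given by forms of bounded degree with constant coefficients. So changing the embedding of $\cX$ changes $\hgt$ by a bounded factor. Embed $\cA$ by modular forms, and embed $\cX$ in $\cA \times \PP^{N'}$ so that each fibre is mapped by the complete linear system of a symmetric line bundle inducing four times the polarization. The first factor contributes a fixed multiple of $\hgt_0$ (Chapter V of~\cite{FC}). Let $\hgt'$ be the contribution of the second. Locally on $\cA$, duplication is given by quartic forms with regular coefficients and no common zero on the fibres. The Nullstellensatz gives $|\hgt'(2\eta) - 4\hgt'(\eta)| \leq C\, \hgt_0(\eta)$, and Tate's limit argument yields \eqref{heights}.

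In characteristic zero $\hgt_0$ is invariant under isogeny. The height $\widehat{\hgt}$ is unchanged by torsion translation and scales with the polarization. So \eqref{heights} gives $\hgt(q_2 \eta) \leq C p^{|e|}\, \hgt(q_1 \eta)$ for the generic point $\eta$ of any curve in $\cX'$.

Choose a compactification of $Z$ on which both $q_i$ extend to morphisms to $\PP^N$, and let $H_1$ and $H_2$ be the pullbacks of the hyperplane class. For $0 \leq i < k$, the class $H_1^i H_2^{k-1-i}$ is represented by an effective $1$-cycle with no component in the boundary. Hence $H_1^i H_2^{k-i} \leq C p^{|e|} H_1^{i+1} H_2^{k-1-i}$. Combining these $k$ inequalities proves the lemma.
\end{proof}

We now cover the unstable points by a bounded number of Galois-Hecke translates of $W$.

\begin{proposition}
\label{cover}
Let $W \subseteq \cX$ be an irreducible subvariety defined over $\Qbar$. There are at most $p^c$ irreducible subvarieties $W' \neq W$, each with $\dim W' = \dim W$ and $\deg W' \leq p^c \deg W$, whose union contains every smooth special point of $W$ at which $W$ is not $v$-stable.
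\end{proposition}

\begin{proof}
If $W$ is not defined over $L$, then any conjugate $W' \neq W$ over $L$ contains all the special points of $W$. So we may assume that we are in the setting of Lemma~\ref{tower}.

Let $\bH$ be the algebraic subgroup of $P \times {\mathbb G}_m$ generated by all cocharacters $r$ over $\Qp$ for which $r^{-1}(\hS)$ is open. It is connected and normalized by $\hS$. Its Lie algebra is generated by the derivatives of these cocharacters, and so is an ideal of $\Lie \hS$. In particular, $\hS \cap \bH(\Qp)$ is open in $\bH(\Qp)$. By Lemma~\ref{tower}, the image of $\Lie \hS$ modulo $V$ has a semisimple ideal of codimension at most one. So every ideal of this image is the direct sum of its centre and a semisimple algebra. The group $\bH/(\bH \cap V)$ has such a Lie algebra and is generated by tori, so it is reductive. Thus Lemma~\ref{fringe} applies: the $f$-fringe $\Theta$ of $\hS \cap \bH(\Qp)$ in $\bH$ meets at most $p^c$ cosets $\hS h$. Note that $\Theta$ is invariant under conjugation by $\hS$.

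For $h \in \Theta$, let $W_h$ be the image of $\tW h$ in $\cX$. It depends only on $\hS h$, it has the same dimension as $W$, and $\tW h$ is a component of its preimage. We take for the varieties $W'$ those $W_h$ which differ from $W$.

Let $\xi$ be a smooth special point at which $W$ is not $v$-stable. Choose $\txi \in \tW$ above it, and let $r$ be the cocharacter \eqref{recip}. By Lemma~\ref{tower}, the group $r^{-1}(\hS)$ is open and does not contain $p$. If it contains $1 + p^2 \Zp$, put $h := r(p)$. Otherwise there is $t \in 1 + p^2 \Zp$ with $r(t) \notin \hS$ and $r(t^p) \in \hS$, and we put $h := r(t)$. In either case $h \in \Theta \smallsetminus \hS$ and $\txi h = \txi$, so $\xi \in W_h$. If $W_h$ were equal to $W$, then $\tW$ and $\tW h$ would be distinct components of the preimage of $W$ through $\txi$. This is impossible, because $\xi$ is a smooth point.

It remains to bound $\deg W_h$ for $h = (h_0,t) \in \Theta$. The eigenvalues of $h_0$ have valuations in $[-f,f]$. The variety $W_h$ is a Galois conjugate of the image of $\tW h_0$, and so has the same degree. Put
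$$S_1 := S \cap K \qquad \text{and} \qquad S_2 := S \cap h_0 K h_0^{-1}.$$
Apply Lemma~\ref{degrees} to $h_0$ and to the image $Z$ of $\tW$ in $\cX'$. Here $d_i = [S_i : S_1 \cap S_2]$, so for a Haar measure on $S$ we obtain
$$\deg W_h \leq p^c\, \frac{\vol S_1}{\vol S_2}\, \deg W.$$
For $s \in S_1$, the coset $\hS h s = \hS s^{-1} h s$ meets $\Theta$. The stabilizer of $\hS h$ in $S_1$ is $S_3 := S_1 \cap h_0^{-1} S h_0$, which therefore has index at most $p^c$ in $S_1$. Since $h_0 S_3 h_0^{-1} \subseteq S_2$, the operator $\Ad h_0$ preserves $\Lie S$, and
$$\vol S_2 \geq \bigl|\det (\Ad h_0 \mid \Lie S)\bigr|_p \vol S_3 \geq p^{-c} \vol S_1. \qedhere$$
\end{proof}

To avoid a loss in the exponent, we must replace the varieties $W'$ by hypersurfaces whose degree is comparable to that of the equations of $W$. Write $H(X,t)$ for the Hilbert function of a reduced closed subset $X \subseteq \PP^N$. If $X$ has pure dimension $k$, then by Chardin~\cite{Chardin}
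\begin{equation}
\label{upper}
H(X,t) \leq \binom{t+k}{k} \deg X .
\end{equation}
Say that such an $X$ is \emph{isolated in degree $s$} if it is a union of irreducible components of the zero set of some forms of degree at most $s$. In that case, by Corollaire 3 of Chardin and Philippon~\cite{CP} (see also Theorem 2.5 of~\cite{Mar}),
\begin{equation}
\label{lower}
H(X,t) \geq \binom{t - Ns + k}{k} \deg X \qquad \text{for } t > Ns.
\end{equation}
In the next lemma nothing is assumed about the equations of $W'$.

\begin{lemma}
\label{separate}
Let $W \neq W'$ be irreducible closed subsets of $\PP^N$ of the same dimension $k$. Suppose that $W$ is isolated in degree $\delta$ and that $\deg W' \leq \lambda \deg W$, where $\lambda \geq 1$ is an integer. Then some form of degree $(C\lambda)^{2N+1} \delta$ vanishes on $W'$ but not on $W$. Here $C$ is an integer depending only on $N$.
\end{lemma}

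\begin{proof}
Put $Q := C\lambda$, with $C$ large. Let $X_j$ be the zero set of all forms of degree $Q^j \delta$ which vanish on $W'$. These sets decrease with $j$. Suppose that $W \subseteq X_{2N+1}$. Let $e_j$ and $e_j'$ be the largest dimensions of components of $X_j$ containing $W$ and $W'$ respectively. Both sequences are non-increasing and $0 \leq e_j + e_j' \leq 2N$. So for some $j \leq 2N$ we have $e_j = e_{j+1}$ and $e_j' = e_{j+1}'$. Hence $X_j$ and $X_{j+1}$ have a common component containing $W$ and a common component containing $W'$.

Let $U$ be either of these components and let $e$ be its dimension. Put $s := Q^j \delta$. Then $U$ is isolated in degree $s$. A form of degree at most $Qs$ which vanishes on $W'$ vanishes on $X_{j+1}$, and so on $W$ and on $U$. Therefore
$$H(W,t) \leq H(U,t) \leq H(W',t) \qquad \text{for } t \leq Qs.$$
Apply \eqref{upper} and \eqref{lower} to the first inequality at $t = 2Ns$, and to the second at $t = Qs$. With implied constants depending only on $N$, we get
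$$s^k \deg W \ll s^e \deg U \qquad \text{and} \qquad (Qs)^e \deg U \ll \lambda\, (Qs)^k \deg W.$$
Thus $Q^{e-k} \ll \lambda$, which forces $e = k$ when $C$ is large.

So $W$ and $W'$ are both components of $X_j$, and $W \cup W'$ is isolated in degree $s$. Since $H(W \cup W', Qs) = H(W',Qs)$, the estimates \eqref{upper} and \eqref{lower} give $(1 + 1/\lambda)(1 - N/Q)^k \leq 1$. This is false for $C > 2N^2$.
\end{proof}

The singular points also lie on a hypersurface of small degree.

\begin{lemma}
\label{singular}
If an irreducible closed subset $W \subsetneq \PP^N$ is isolated in degree $\delta$, then some form of degree at most $N^2 \delta$ vanishes on the singular locus of $W$ but not on $W$.
\end{lemma}

\begin{proof}
Let $\fa$ be the ideal sheaf generated by the given forms, and let $\gamma \leq N$ be its log canonical threshold at the generic point of $W$. Near that point the multiplier ideal $\cJ := \cJ(\fa^\gamma)$ is proper and radical, so it is the ideal of $W$. By Nadel's vanishing theorem (Corollary 9.4.15 of~\cite{Laz}), we have $H^i(\PP^N, \cJ(t)) = 0$ for $i > 0$ and $t + N + 1 > \gamma \delta$. Hence $\cJ$ is $N\delta$-regular, and $\cJ(N\delta)$ is globally generated. So there are $N - \dim W$ forms of degree $N\delta$ which vanish on $W$ and have independent differentials at its generic point. A suitable maximal minor of their Jacobian matrix is the required form.
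\end{proof}

We combine these lemmas by a pigeonhole argument modelled on~\cite{AV}.

\begin{proposition}
\label{dichotomy}
There is a number $\kappa$, depending only on the embedded variety $\cX$, with the following property. Let $Y$ be cut out in degree $\delta$, let $Z \subseteq Y$ be an irreducible subvariety, and let $\Sigma$ be a set of special points of $Z$. Then at least one of the following holds.
\begin{enumerate}
\item Some form of degree at most $p^\kappa \delta$ vanishes on $\Sigma$ but not on $Z$.
\item There is an irreducible subvariety $W$, defined over $\Qbar$, such that $Z \subseteq W \subseteq Y$ and $W$ is $v$-stable at some point of $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W \subseteq \cX$ be irreducible and defined over $\Qbar$, with closure isolated in degree $s$. Apply Lemma~\ref{separate} to the closure of each variety $W'$ of Proposition~\ref{cover}, and multiply the resulting forms by the one from Lemma~\ref{singular}. For a suitable integer $Q = p^c$, we obtain a form of degree at most $Qs$ which does not vanish on $W$, but vanishes at every special point of $W$ at which $W$ is not $v$-stable.

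Put $\delta_1 := \delta \deg \cX$, and let $X_j \subseteq \PP^N$ be the zero set of all forms of degree $Q^j \delta_1$ which vanish on $\Sigma$. These sets decrease with $j$ and are defined over $\Qbar$. They lie in the closure of $\cX$, and $X_0 \cap \cX \subseteq Y$. If $Z \not\subseteq X_{D+1}$, then (1) holds for a suitable $\kappa$.

Otherwise, the largest dimension of a component of $X_j$ containing $Z$ takes the same value at two consecutive indices $j$ and $j+1 \leq D+1$. So $X_j$ and $X_{j+1}$ have a common component containing $Z$. Let $W$ be its intersection with $\cX$. The closure of $W$ is isolated in degree $s := Q^j \delta_1$, and every form of degree at most $Qs$ which vanishes on $\Sigma$ vanishes on $W$. By the first paragraph, $W$ is $v$-stable at some point of $\Sigma$.
\end{proof}

We can now prove both theorems.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{nolocal}]
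In the situation of Theorem~\ref{main}, each $B \in \cB$ is defined over $\Qbar$, and its $v$-special points are dense in it. By Proposition~\ref{cover}, the variety $B$ is $v$-stable at one of them. So $B$ is special by Lemma~\ref{stable}. In the situation of Theorem~\ref{nolocal}, take $v$ to be any place above $2$.

In both situations we claim the following. If $Z$ is irreducible and $Z \notin \cB$, then some form of degree at most $\theta$ vanishes on every member of $\cB$ contained in $Z$, but not on $Z$. If $Z \not\subseteq Y$, one of the equations of $Y$ will do. Suppose that $Z \subseteq Y$. Consider the members of $\cB$ contained in $Z$. Let $\Sigma$ be the set of their $v$-special points for Theorem~\ref{main}, and the set of all their special points for Theorem~\ref{nolocal}. This set is dense in each of those members. So it suffices to exclude the second alternative of Proposition~\ref{dichotomy}.

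In that alternative we have $B \subseteq Z \subseteq W \subseteq Y$ for some $B \in \cB$. For Theorem~\ref{main}, the variety $W$ is special by Lemma~\ref{stable}, and its $v$-special points are dense by Lemma~\ref{dense}. Hence $W = B$. For Theorem~\ref{nolocal}, the variety $W$ is a torsion coset by Lemma~\ref{stable}, and again $W = B$. In either case $Z \in \cB$, a contradiction. The claim follows.

We prove \eqref{bound} by induction on $\dim Z$. No member of $\cB$ contains another, so there is equality if $Z \in \cB$. Otherwise take a form as in the claim. If $Z$ is a point, then the sum is empty. If not, the form cuts $Z$ in components $Z_i$ of dimension $\dim Z - 1$, and $\sum \deg Z_i \leq \theta \deg Z$ by B\'{e}zout's theorem. Each member of $\cB$ contained in $Z$ lies in some $Z_i$. So the left side of \eqref{bound} is at most
$$\sum_i \deg(Z_i)\, \theta^{\dim Z - 1} \leq \deg(Z)\, \theta^{\dim Z}.$$
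Summing over the components $Z$ of $\cX_\CC$ gives the last assertion of Theorem~\ref{main}.
\end{proof}

\section{Refinements of the method}

We first treat curves in general position, for which only supersingular points have to be excluded. We then show that our exponents are sharp, and return to the difference equations of~\cite{Sc}. We end with the question of the dependence on $p$.

\subsection{Curves}

Call an irreducible curve in $\cX$ \emph{transverse} if it lies in no special subvariety of positive codimension.

\begin{theorem}
\label{curves}
A transverse curve of degree $d$ contains at most $p^c d^{D/(D-1)}$ special points whose fibres are not supersingular at $v$.
\end{theorem}

\begin{proof}
Let $Z$ be the curve, let $\Sigma$ be the set of points in question, and let $\cX^0$ be the component of $\cX_\CC$ containing $Z$. The Hilbert function of $Z$ at $\delta$ is at most $d(\delta+1)$, and that of $\cX^0$ is at least $\binom{\delta + D}{D}$. So some form of degree $\delta \leq C d^{1/(D-1)}$ vanishes on $Z$ but not on $\cX^0$. Let $Y$ be its zero set in $\cX$, and apply Proposition~\ref{dichotomy}.

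Suppose that the second alternative holds. As $Z$ is transverse, $\pi W$ lies in no special subvariety of positive codimension. So $W$ is special by case (2) of Lemma~\ref{stable}. Then $W = \cX^0$, which contradicts $W \subseteq Y$. Hence the first alternative holds, and $\#\Sigma \leq p^\kappa \delta d$.
\end{proof}

\subsection{Sharpness}

Neither the exponent $D$ for the number of components in Theorem~\ref{main} nor the exponent in Theorem~\ref{curves} can be lowered.

\begin{proposition}
\label{sharp}
For every $m \geq 1$ there is a set of $m^D$ special points, ordinary at $v$, with the following properties. Each of them is a maximal special subvariety of one and the same section of $\cX$ by a hypersurface of degree $Dm$. They all lie on a transverse curve of degree at most $C m^{D-1}$.
\end{proposition}

\begin{proof}
Let $\cX^0$ be a component of $\cX_\CC$, and choose a finite linear projection from its closure onto $\PP^D$. Take a general grid in ${\mathbb A}^D \subseteq \PP^D$ which is a product of $D$ sets of size $m$, and lift each of its points to $\cX^0$. Products of linear forms show that these $m^D$ points impose independent conditions on forms of degree $Dm$. They also show that the points are isolated in the base locus, on $\cX^0$, of the forms of that degree passing through them. These two properties together define a Zariski open set of $m^D$-tuples.

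The component $\cX^0$ contains an ordinary special point, namely the origin of a power of an ordinary CM elliptic curve. By Lemma~\ref{dense}, some tuple of ordinary special points has both properties.

There are countably many special subvarieties. So a very general form of degree $Dm$ through this tuple vanishes on no special subvariety other than those in the base locus. This proves the first assertion.

The forms of degree $Dm + 1$ through the tuple define a birational map on $\cX^0$, and the points are still isolated base points. By Bertini's theorem, $D - 1$ very general such forms meet, outside the base locus, in an irreducible transverse curve. The intersection has positive dimension at each of our points, so the closure of this curve passes through all of them. Its degree is at most $(Dm+1)^{D-1} \deg \cX$.
\end{proof}

\subsection{Difference varieties}

Suppose that $p \nmid n$. As in~\cite{Sc}, let $\sigma$ be an automorphism of $\CC$ which extends the Witt vector Frobenius and makes $\CC$ a difference closed field. Then $(\CC,\sigma^m)$ is difference closed for every $m \geq 1$~\cite{ChHr}. Let $\widetilde{T}_{p^m} \subseteq \cX \times \cX$ be the correspondence which sends a point to its images under the quotients of its fibre by the maximal isotropic subgroups of the $p^m$-torsion. Put
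$$\Phi_m := \{ \xi \in \cX(\CC) ~|~ (\xi, \sigma^m \xi) \in \widetilde{T}_{p^m} \}.$$

The explicit bound of~\cite{Sc} rests on Conjecture 4.6 of that paper, according to which an irreducible subvariety with a dense set of solutions is weakly special. The conjecture is written with the corresponding equation on the base, and the following example refutes it on either reading.

Let $g \geq 2$, and let $m = 2e$ with $p^e \equiv 1 \pmod n$. The subgroup $A[p^e]$ is maximal isotropic in $A[p^m]$, and the quotient is $A$ again, with the same polarization and level structure. So $\Phi_m$ contains every point of the zero section which is fixed by $\sigma^m$. Take a general curve section of a component of $\cA$, defined over $\QQ(\mu_n)$. This field is fixed by $\sigma^m$, so the points fixed by $\sigma^m$ are dense in the curve. By the Lefschetz theorem its monodromy is Zariski dense in $\mathrm{Sp}_{2g}$. Hence the zero section over the curve is not weakly special.

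Nevertheless, the sets $\Phi_m$ obey the same bound as the special points.

\begin{proposition}
There is a number $C_m$, depending only on $\cX$ and $p^m$, such that for every $Y$ cut out in degree $\delta$, the components of the Zariski closure of $Y \cap \Phi_m$ satisfy \eqref{bound} with $\theta = C_m \delta$.
\end{proposition}

\begin{proof}
Let $W \subseteq \cX$ be irreducible. The set $W \cap \Phi_m$ lies in the preimage of $\sigma^m W$ under $\widetilde{T}_{p^m}$. The correspondence is given by a pair of finite \'{e}tale maps. So this preimage has boundedly many components, all of dimension $\dim W$. By B\'{e}zout's theorem their degrees are at most a constant times $\deg W$. If $W$ is one of them, then some irreducible subvariety of $\widetilde{T}_{p^m} \cap (W \times \sigma^m W)$ dominates both factors. In that case $W \cap \Phi_m$ is dense in $W$, by the axioms for difference closed fields. If $W$ is not one of them and its closure is isolated in degree $s$, then Lemma~\ref{separate} gives a form of degree at most a constant times $s$ which vanishes on $W \cap \Phi_m$ but not on $W$.

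The proof of Proposition~\ref{dichotomy} now applies to any set $\Sigma \subseteq Z \cap \Phi_m$. Its second alternative becomes the existence of an irreducible $W$ with $Z \subseteq W \subseteq Y$ in which $W \cap \Phi_m$ is dense. The induction in the proof of Theorem~\ref{main} then goes through unchanged.
\end{proof}

\subsection{The dependence on $p$}

The statement one would most like has no local hypothesis.

\begin{conj}
\label{global}
There is a number $C$, depending only on the embedded variety $\cX$, such that for every $Y$ cut out in degree $\delta$, the set of all maximal special subvarieties of $Y$ satisfies \eqref{bound} with $\theta = C\delta$.
\end{conj}

Any finite set of special points is ordinary at every place above a prime which splits completely in all of their CM fields. So the conjecture is equivalent to Theorem~\ref{main} with $p^\kappa$ replaced by a constant.

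Corollary~\ref{cases} proves the conjecture for $g = 1$, and for every $g$ when $Y$ lies over a special curve. We have not proved it in general. At a supersingular place the torus $T_v$ consists of scalars, so that stability imposes no condition on $\pi W$. Since there are special points which are supersingular above all primes up to any given bound, no fixed finite set of places will suffice for the present method.

\end{document}
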